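# Good-for-games ω-Pushdown Automata, with Shorter Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehtinen and Zimmermann proved that good-for-games ω-pushdown automata (ω-GFG-PDA) are more expressive than deterministic ones, and that solving games with winning conditions given by such automata is EXPTIME-complete. We give short, self-contained proofs of both theorems.

The separation is witnessed by a one-state automaton whose nondeterministic choices can be fixed before any input is read. The proof of EXPTIME-completeness assumes no result on pushdown games. Its core is a single strategy translation that works for both players. The lower bound already holds for universality, which answers a question of Lehtinen and Zimmermann.

## 1. Introduction

Nondeterminism is harmless in a game as long as it needs no knowledge of the future. Automata with this kind of nondeterminism are called good-for-games [HP06], or history-deterministic [Col09]. They are of particular interest in the pushdown setting, where games are undecidable for nondeterministic winning conditions [Fin01] and EXPTIME-complete for deterministic ones [Wal01].

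Lehtinen and Zimmermann [LZ22] introduced ω-GFG-PDA and proved two main theorems about them. The first is that they recognize more languages than deterministic ω-pushdown automata (ω-DPDA). The witness tracks two energy levels, and its nondeterminism is resolved by comparing the longest safe suffixes of the input. Guha, Jecker, Lehtinen and Zimmermann [GJLZ24] later found a simpler witness, over finite words: a five-state automaton whose nondeterminism is resolved by comparing the lengths of two blocks.

The second theorem is that games with ω-GFG-PDA winning conditions are EXPTIME-complete. Its proof builds a deterministic automaton that reads padded encodings of runs, translates strategies back and forth, and then takes both complexity bounds from Walukiewicz's theorem on pushdown games [Wal01]. Most of the work lies in that theorem. It is proved by a reduction to a finite game in which one player predicts how stack symbols will be popped. The delicate step is to lift a strategy from the finite game to the infinite one (see [Wal01, FZ12], and [Par21] for recursion schemes). This requires storing nested predictions and recovering a play of the finite game from an infinite pushdown play.

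### Our contributions

First, in Section 3, we prove the separation with an automaton that has one state and six transitions. Its nondeterministic choices follow a fixed sequence, whatever the input. The language is a restriction of the one in [LZ22], and the argument against determinism is theirs. What is new is the automaton and the way its choices are resolved.

Second, in Section 4, we prove the exponential upper bound. We replace the encoding of [LZ22] by the direct product construction of Henzinger and Piterman [HP06]. We then solve the product with Walukiewicz's finite game, but omit the lifting step. We only show that a player who wins the infinite game also wins the finite one, and determinacy gives the converse. Reading predictions off a winning strategy is the usual argument for the predicting player, and Salvati and Walukiewicz [SW14] use it for both players in the more general setting of Krivine machines. Here, the two cases become one short argument about a set of pairs.

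Third, also in Section 4, we prove the lower bound directly. It combines the familiar traversal of an alternating computation tree on a stack (cf. [AM04]) with the idea of waiting for the first error in the input (cf. [GJLZ24]). It shows that universality of ω-GFG-PDA is EXPTIME-hard. This was left open in [LZ22], and we know of no earlier solution.

## 2. Preliminaries

We use the definitions of [LZ22]. An *ω-PDA* $\mathcal P=(Q,\Sigma,\Gamma,q_I,\Delta,\Omega)$ has finite sets of states, input letters, stack symbols and transitions, an initial state $q_I$, and a coloring $\Omega\colon\Delta\to\mathbb N$. Stacks are words in $\bot\Gamma^*$, with the top on the right. A transition $(q,X,a,q',\gamma)$, where $a\in\Sigma\cup\{\varepsilon\}$ and $|\gamma|\le 2$, reads $a$ and leads from a configuration $(q,\beta X)$ to $(q',\beta\gamma)$. The bottom symbol $\bot$ is never removed and never written elsewhere.

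A *run* on $w\in\Sigma^\omega$ is a sequence of consecutive transitions that starts in $(q_I,\bot)$ and reads all of $w$. It is *accepting* if its greatest recurring color, i.e., the greatest color occurring infinitely often, is even. The language $L(\mathcal P)$ consists of the words with an accepting run. The automaton is *deterministic* if every configuration enables at most one transition per label, and an enabled $\varepsilon$-transition excludes all others.

A function $r\colon\Delta^*\times\Sigma\to\Delta$ builds a sequence of transitions on $w$ by being applied, repeatedly, to the transitions chosen so far and the first unread letter of $w$. It is a *resolver* if this sequence is an accepting run on $w$ for every $w\in L(\mathcal P)$. An *ω-GFG-PDA* is an ω-PDA that has a resolver. We write ω-DCFL and ω-GFG-CFL for the classes of languages of ω-DPDA and ω-GFG-PDA. Clearly, the first is contained in the second.

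A *parity game* is played from an initial vertex of a countable graph, possibly with parallel edges. Each vertex belongs to Player 1 or Player 2, who picks the next edge, and the edges carry finitely many colors from $\mathbb N$. A player who cannot move loses. Player 2 wins an infinite play if and only if its greatest recurring color is even. We rely on three classical facts, none of which involves a stack.

**Proposition 2.1.**

1. In every parity game, one of the players has a winning strategy [EJ91, Zie98].
2. A finite parity game of size $N$ with $d$ colors can be solved in time $N^{O(d)}$ [Zie98, Jur00].
3. Every language in EXPTIME is decided by an alternating Turing machine in polynomial space [CKS81].

## 3. Good-for-games Pushdown Automata are More Expressive

Let $\Sigma=\{+1,-1\}$. We view $w\in\Sigma^\omega$ as a walk on $\mathbb Z$ that starts at $0$, and define
$$L_{\mathrm{miss}}=\{w\in\Sigma^\omega\mid \text{some integer is never visited by } w\}.$$
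Fix a walk $z\notin L_{\mathrm{miss}}$, say $z=(+1)(-1)^2(+1)^3(-1)^4\cdots$.

**Lemma 3.1.** $L_{\mathrm{miss}}\in$ ω-GFG-CFL.

*Proof.* Take a single state $q$, the stack alphabet $\{+1,-1\}$, and for each $x\in\{+1,-1\}$ the transitions
$$(q,\bot,\varepsilon,q,\bot x)\ \text{ of color }1,\qquad (q,x,x,q,\varepsilon)\ \text{ and }\ (q,x,-x,q,xx)\ \text{ of color }0.$$

Think of a *hunter* and a *target*, both starting at $0$. Reading a letter moves the hunter by that letter, and the $\varepsilon$-transition pushing $x$ moves the target by $x$. All transitions preserve the following invariant: the symbols above $\bot$ are equal, and their sum is the position of the target minus that of the hunter.

Thus, a run on $w$ is a chase in which the hunter follows $w$. The target stands still until it is caught, and then moves one unit in a direction of its choice. These directions are the only nondeterminism, and every choice of them yields a run. The run is accepting if and only if the target is caught finitely often.

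If $w\notin L_{\mathrm{miss}}$, then the hunter's walk is unbounded in both directions, so it visits every integer infinitely often. Hence, the target is always caught again, and every run is rejecting.

If $w\in L_{\mathrm{miss}}$, let the target follow $z$. Finitely many moves along $z$ lead to an integer that the hunter never visits, so the target is caught only finitely often. Hence, the automaton recognizes $L_{\mathrm{miss}}$. As $z$ does not depend on $w$, following $z$ is a resolver. ∎

**Lemma 3.2.** $L_{\mathrm{miss}}\notin$ ω-DCFL.

*Proof.* Every ultimately periodic word $uv^\omega$ is in $L_{\mathrm{miss}}$: the walk is bounded below if the sum of $v$ is nonnegative, and bounded above otherwise.

Suppose an ω-DPDA recognizes $L_{\mathrm{miss}}$. Every prefix of $z$ extends to an accepted word, so by determinism there is a run on $z$. Its greatest recurring color $c$ is odd.

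Call a position of this run a *step* if the stack is never lower later on. There are infinitely many steps, since every suffix of the run has a position of minimal height. So, infinitely many steps share their state and top symbol. Choose two of these such that the segment between them reads a letter and has greatest color $c$.

This segment never inspects the stack below its initial top symbol, so it can be repeated forever. The result is a rejecting run on an ultimately periodic word. By determinism, that word is not accepted, a contradiction. ∎

The two lemmata yield the first theorem.

**Theorem 3.3.** ω-DCFL $\subsetneq$ ω-GFG-CFL.

## 4. Solving Games with Good-for-games Pushdown Automata

Let $L\subseteq(\Sigma_1\times\Sigma_2)^\omega$. In each round of the *Gale-Stewart game* $\mathcal G(L)$, Player 1 picks some $a\in\Sigma_1$ and Player 2 answers with some $b\in\Sigma_2$. Player 2 wins the play if the sequence of pairs $(a,b)$ is in $L$. She wins the game if she has a strategy that wins every play.

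**Theorem 4.1.** Deciding whether Player 2 wins $\mathcal G(L(\mathcal P))$, for a given ω-GFG-PDA $\mathcal P$, is EXPTIME-complete.

The input consists of $\mathcal P$ alone, without a resolver. We pass first to a pushdown game and then to a finite game, and finally prove hardness.

### From the Gale-Stewart game to a pushdown game

A *pushdown game* is a parity game whose vertices are configurations $(s,\beta)$. The state $s$ comes from a finite set $S$ and determines the owner. The edges are induced by finitely many colored rules $(s,X)\to(s',\gamma)$, which act on the stack as in Section 2. Play starts in $(s_I,\bot)$.

Given $\mathcal P$, we define a pushdown game $\mathcal H$ of polynomial size in which Player 2 builds a run. It starts in $(q_I,\bot)$ and proceeds in rounds.

- In a state $q\in Q$, Player 1 starts a round by picking $a\in\Sigma_1$. The new state is $(q,a,0)$, the stack is unchanged, and the move has color $1$.
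- In a state $(q,a,c)$, Player 2 executes an enabled transition $\tau$ from $q$ to some $q'$ that reads $\varepsilon$ or a letter of the form $(a,b)$. Let $c'=\max(c,\Omega(\tau))$. If $\tau$ reads $\varepsilon$, the new state is $(q',a,c')$ and the move has color $1$. Otherwise, the round ends in state $q'$ and the move has color $c'+2$.

An endless round sees only color $1$. So, Player 2 wins a play if and only if she completes every round and her transitions form an accepting run.

**Lemma 4.2.** If $\mathcal P$ is good-for-games, then Player 2 wins $\mathcal G(L(\mathcal P))$ if and only if she wins $\mathcal H$.

*Proof.* If she wins $\mathcal H$, she answers each $a$ by the $b$ with which her winning strategy ends the corresponding round of $\mathcal H$. The outcome then has an accepting run.

Conversely, let $\sigma$ be winning in $\mathcal G(L(\mathcal P))$ and let $r$ be a resolver. In each round of $\mathcal H$, she takes the answer $b$ of $\sigma$ and executes the transitions that $r$ proposes for the letter $(a,b)$. For every sequence of letters of Player 1, the outcome of $\sigma$ is some $w\in L(\mathcal P)$, and her transitions are those that $r$ builds on $w$. Hence, they are enabled, complete every round, and form an accepting run. ∎

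### From a pushdown game to a finite game

Now let $\mathcal H$ be any pushdown game, and let $C$ consist of its colors and $0$. The finite game $\mathcal F$ keeps at most two stack symbols. When there are two, Player 2 lists the ways in which the upper one might be popped. Player 1 then either jumps to one of these outcomes or checks that the list is complete.

Formally, the main vertices of $\mathcal F$ are the tuples $(s,\gamma,m,R)$ with $s\in S$, $\gamma\in(\Gamma\cup\{\bot\})^{\le2}$, $m\in C$ and $R\subseteq S\times C$. Here, $R$ is the list being checked and $m$ is the greatest color seen since that check began. Play starts in $(s_I,\bot,0,\emptyset)$ and continues as follows.

1. At $(s,X,m,R)$, the owner of $s$ picks a rule $(s,X)\to(s',\gamma)$, say of color $c$. The move has color $c$ and leads to $(s',\gamma,\max(m,c),R)$.
2. At $(s,XY,m,R)$, Player 2 *offers* a set $R'\subseteq S\times C$, by a move of color $0$ to an auxiliary vertex. Then Player 1 has two options.
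   - He *jumps* to some $(s',c)\in R'$. The move has color $c$ and leads to $(s',X,\max(m,c),R)$.
   - He *checks*, thereby discarding $X$. The move has color $0$ and leads to $(s,Y,0,R')$.
3. At $(s,\varepsilon,m,R)$, the play stops. Player 2 wins if $(s,m)\in R$, and Player 1 wins otherwise. (Formally, this is a dead end owned by the loser.)

**Lemma 4.3.** A player who wins $\mathcal H$ also wins $\mathcal F$.

*Proof.* Let $\sigma$ be a winning strategy of Player $i$ in $\mathcal H$. While playing $\mathcal F$, Player $i$ builds a play prefix $\rho$ of $\mathcal H$ that is consistent with $\sigma$. The invariant is that at the vertex $(s,\gamma,m,R)$, the prefix $\rho$ ends in $(s,\beta\gamma)$, where $\beta$ is the word of symbols discarded so far. Moves of type 1 are made in both games, with Player $i$ following $\sigma$.

At a vertex $(s,XY,m,R)$, a *return* is a finite continuation of $\rho$ that is consistent with $\sigma$ and ends the first time the stack is $\beta X$. Its *summary* is the pair of its last state and its greatest color. Let $E$ be the set of summaries of all returns.

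If $i=2$, she offers $R'=E$. If $i=1$, he jumps to an element of $R'\cap E$ if there is one, and checks otherwise. In both cases, every jump is to an element of $E$, and Player $i$ extends $\rho$ by a return with that summary. A check leaves $\rho$ unchanged. Both preserve the invariant. Moreover, at every check,
$$E\subseteq R'\ \text{ if } i=2,\qquad\qquad E\cap R'=\emptyset\ \text{ if } i=1.\tag{$*$}$$

We show that Player $i$ wins every resulting play.

*Suppose a player has no rule to pick.* Then that player is also stuck at the end of $\rho$. As $\sigma$ is winning, it is not Player $i$.

*Suppose the play stops at $(s,\varepsilon,m,R)$.* Since $\bot$ is never popped, there has been a check. Consider the last one, at which $R$ was offered. From then on, $\beta$ was fixed and the stack of $\rho$ stayed strictly above $\beta$, also during the inserted returns, until the final move. So, the part of $\rho$ built since that check is one of the returns defined there, and its summary is $(s,m)$. By $(*)$, Player $i$ wins.

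*Suppose the play is infinite.* Every jump or check is followed by a move of type 1, so $\rho$ grows into an infinite play consistent with $\sigma$. The colors of the play in $\mathcal F$ arise from those of $\rho$ by replacing finite blocks by their maxima and inserting zeros. This preserves the greatest recurring color, so Player $i$ wins. ∎

### The lower bound

**Lemma 4.4.** Deciding whether a given ω-GFG-PDA accepts every word is EXPTIME-hard.

*Proof.* Fix a language in EXPTIME and a one-tape alternating machine $M$ deciding it in polynomial space. As usual, we assume that all computation paths halt and that every non-halting configuration has exactly two moves. Given an input $x$ of $M$, we construct in polynomial time an ω-PDA $\mathcal P_x$ over the tape alphabet of $M$.

The automaton evaluates the computation tree of $M$ on $x$ depth-first. Its state holds the state $p$ and head position $j$ of the current node, but not the tape. On first reaching a non-halting node, it reads a letter $b$ and takes it to be the scanned symbol. To visit child $k\in\{1,2\}$, it pushes the record $(p,j,b,k)$, which also determines the symbol written to cell $j$. It pops this record when the child's value is known.

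All other moves of the evaluation are $\varepsilon$-transitions, and moves exceeding the space bound are omitted. If the root evaluates to true, the automaton enters an accepting sink, and otherwise it blocks. The sink loops on every letter with color $2$. All other transitions have color $1$.

There is one nondeterministic option. Right after reading $b$ at head position $j$, the automaton may *challenge* $b$. It then pops the stack down to the topmost record with position $j$ and compares $b$ with the symbol written there. If there is no such record, it uses the initial content of cell $j$. It enters the sink if the two symbols differ, and blocks otherwise.

Let $u$ be the finite word read by the evaluation when every letter is the true scanned symbol. As long as all earlier letters were true, the stack describes the actual path from the root to the current node. A challenge then succeeds exactly if the current letter is false. This leaves two cases.

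- A word that does not begin with $u$ is accepted by challenging its first deviation from $u$.
- On a word that begins with $u$, every challenge fails, and the evaluation reaches the sink if and only if $M$ accepts $x$.

Thus, challenging exactly at the first deviation from $u$ is a resolver, whether or not $M$ accepts $x$. Furthermore, $\mathcal P_x$ accepts every word if and only if $M$ accepts $x$. ∎

*Proof of Theorem 4.1.* By Proposition 2.1(1), one of the players wins $\mathcal H$, and by Lemma 4.3 the same player wins $\mathcal F$. With Lemma 4.2, Player 2 therefore wins $\mathcal G(L(\mathcal P))$ if and only if she wins $\mathcal F$.

The game $\mathcal F$ has at most $|C|$ colors, and its size is $2^{O(|S||C|)}$ times a polynomial in the size of $\mathcal P$. Both $|S|$ and $|C|$ are polynomial in the size of $\mathcal P$. So, $\mathcal F$ can be constructed and, by Proposition 2.1(2), solved in exponential time.

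If $\Sigma_2$ is a singleton, then Player 2 wins $\mathcal G(L(\mathcal P))$ exactly if $\mathcal P$ accepts every word. Hence, hardness follows from Lemma 4.4. ∎

The last observation also places universality in EXPTIME.

**Corollary 4.5.** Universality of ω-GFG-PDA is EXPTIME-complete.

## 5. Conclusion

We have reproved the two main theorems of [LZ22], using only the classical facts in Proposition 2.1, and determined the complexity of universality. We close with two remarks on the scope of these proofs.

- The separation needs only one state and co-Büchi acceptance. The resolver ignores the input when it makes a choice, but it must follow a walk that is unbounded in both directions.
- Lemma 4.3 identifies the winner without constructing a pushdown strategy. The separate synthesis theorem of [LZ22] does need such a strategy, and we have not reproved it.
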